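# Throughput Optimality and Instability of Reactive Routing in Transportation Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study networks of point queues in which drivers choose, at every junction, a route that is shortest for the current latencies. The resulting flows, called instantaneous dynamic equilibria, may oscillate forever. It has been open whether their queues stay bounded whenever the network can carry the demand. We prove that they do if there is one destination, even at the min-cut capacity, where only sublinear growth was known in general. The proof uses an $\ell_1$-type Lyapunov function that splits the links into slow and fast ones according to the current state. For two destinations the answer is negative: an eight-node network at 90% load has a unique equilibrium, and its queues are unbounded. With three destinations this happens at arbitrarily low load, and only an arbitrarily small fraction of the traffic is delivered.

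## I. Introduction

Navigation services and adaptive routing protocols steer traffic along the routes that look fastest at the moment. Traffic reaches a bottleneck only some time after it has been directed there, so such reactive routing tends to oscillate [1]. A basic control question is whether the oscillations only cost time or also destroy capacity.

A standard setting for this question is Vickrey's point-queue model [2]. When drivers foresee future queues, the case of one origin and one destination is well understood. Cominetti, Correa and Olver [3] proved that a constant inflow not exceeding the min-cut capacity leads to a steady state. This was extended to overload in [4], and boundedness in the presence of tolls is treated in [5].

Drivers who react to the present are described by the *instantaneous dynamic equilibria* (IDE) of Graf, Harks and Sering [6]. With one destination, a finite amount of traffic always leaves the network in finite time [6], [7]. With several destinations it may circulate forever [6]. Under constant inflow an IDE need not reach a steady state [8], and whether its queues at least stay bounded was left open.

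The best result we know is reported by Senge [9, Sec. 10.42.1], for one destination and constant inflow. Queues are bounded strictly below the min-cut capacity. At that capacity they grow at most sublinearly, and they are bounded on parallel paths and on series compositions of such blocks. For several destinations we know of no answer in either direction. The example of [6] does not give one, since its total mass is finite.

In this paper we settle the question in both cases. With one destination, queues are bounded at the min-cut capacity in every network. In fact, for any number of origins and arbitrary time-varying inflows, they are bounded whenever some routing keeps them bounded. With two destinations they can be unbounded at 90% load, and with three at any positive load. In both counterexamples the equilibrium is unique, so tie-breaking plays no role.

Our approach to the positive result resembles the multiscale analysis of Como and Maggistro [10], which builds on [11]. There, route preferences follow monotone link-local costs at a small update rate. The slow variables are treated as frozen, and the traffic is measured by an $\ell_1$ norm whose derivative telescopes by conservation of mass. An IDE has no small parameter, but its queues supply a separation of scales of their own. A very long queue discharges at a constant rate and repels every driver who can avoid it, whatever the short queues do. We let the Lyapunov function select this separation. No theorem of [10] is used.

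Some other ideas have precedents. Subnetworks near the destination that traffic cannot leave appear in [6], [7]. A hierarchy of thresholds was used by Anshelevich, Kempe and Kleinberg [12] to prove stability of local load balancing at the critical rate. Our counterexamples share with that of [6] the idea of keeping traffic in a cycle by showing it a short route just ahead.

Section II describes the model and Section III states the results. They are proved in Sections IV and V. Section VI treats tolls and imperfect information, and Section VII concludes.

### A. Notation

All rates are nonnegative and locally integrable, and they vanish for negative times. Statements about rates and derivatives hold for almost every time. Flows that agree almost everywhere are identified.

## II. Model description

### A. Transportation network

The network is a finite directed multigraph $(\mathcal V,\mathcal E)$ with $m$ links. Link $i$ goes from its tail $\theta_i$ to its head $\kappa_i\ne\theta_i$. It has a capacity $C_i>0$ and a free-flow time $\tau_i>0$. We write
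$$\beta=\sum_iC_i\tau_i,\qquad \chi=\frac{C_{\max}}{C_{\min}},$$
and $C(\mathcal U)$ for the total capacity of the links leaving a node set $\mathcal U$.

Some nodes are destinations, and no link leaves them. Traffic bound for $d$ enters at a node $v\ne d$, from which $d$ is reachable, at rate $\lambda_v^d(t)$. Constant inflows have *load at most $\rho$* if some static multicommodity flow carries them and puts at most $\rho C_i$ on each link $i$.

### B. Flow dynamics with reactive route choice

The network is empty at time $0$. Let $f_i^d$ be the rate at which traffic bound for $d$ enters link $i$, and let $f_i=\sum_df_i^d$. The queue $q_i$ at the entrance of the link obeys
$$\dot q_i=f_i-y_i,\qquad y_i=\begin{cases}C_i&\text{if }q_i>0,\\ \min\{f_i,C_i\}&\text{if }q_i=0.\end{cases}\tag{1}$$
Traffic reaches the head at rate $y_i(t-\tau_i)$. The current latency is
$$l_i(t)=\tau_i+q_i(t)/C_i .$$
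Links are first-in first-out (FIFO): for each destination, the amount that has left $i$ by time $t+l_i(t)$ equals the amount that has entered by time $t$. Traffic bound for $d$ is conserved at every node other than $d$. A family of rates with these properties is a *flow*.

The amount in transit on link $i$ is $z_i(t)=\int_{t-\tau_i}^ty_i\le C_i\tau_i$. The *backlog* is
$$N(t)=\sum_i\big(q_i(t)+z_i(t)\big).$$
It differs from the total queue length by at most $\beta$.

**Definition 1** ([6]). Let $\ell_v^d(t)$ be the distance from $v$ to $d$ for the link lengths $l_i(t)$. Link $i$ is *active* for $d$ at time $t$ if
$$\ell^d_{\theta_i}(t)=l_i(t)+\ell^d_{\kappa_i}(t)<\infty .$$
A flow is an *IDE* if $f_i^d(t)>0$ only when $i$ is active for $d$.

**Example 1** (the ring). Let $0<\varepsilon<\lambda\le1$. The ring has origins $o,o'$, destinations $d,d'$ and four further nodes $u_0,u_1,v_0,v_1$. Traffic enters at rate $\lambda$ at $o$, bound for $d$, and at rate $\lambda$ at $o'$, bound for $d'$. For $j=0,1$ there are the following links.

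| Link | Capacity | Free-flow time |
|---|---|---|
| access links $o\to u_j$ and $o'\to u_j$ | $1$ | $1$ |
| main link $u_j\to v_j$ | $1$ | $1$ |
| return link $v_j\to u_{1-j}$ | $1$ | $1$ |
| exit $v_j\to d$ | $\varepsilon$ | $1+j$ |
| exit $v_j\to d'$ | $\varepsilon$ | $2-j$ |

The ring is symmetric under exchanging $(o,d)$ with $(o',d')$ and $j$ with $1-j$. Splitting each demand equally between its two direct routes shows that the load is at most $\max\{\lambda,\lambda/(2\varepsilon)\}$.

## III. Problem statement and main results

We ask whether the backlog of an IDE is bounded when the demand is feasible.

First let there be one destination $d$, reachable from every node. We drop the superscript $d$ and write $\lambda(\mathcal U,t)=\sum_{v\in\mathcal U}\lambda_v(t)$. For $\alpha\ge0$, put
$$\sigma=\sup_{\mathcal U\subseteq\mathcal V\setminus\{d\}}\ \sup_{0\le s\le t}\ \int_s^t\big(\lambda(\mathcal U,\xi)-C(\mathcal U)-\alpha\big)\,d\xi\ \ge0 .\tag{2}$$

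**Theorem 1.** *In a network with one destination, let $\alpha\ge0$ be such that $\sigma$ is finite. Then every IDE satisfies*
$$N(t)\le\alpha t+3(1+\chi)^m(\sigma+\beta),\qquad t\ge0 .$$

**Corollary 1.** *Consider a network with one destination.*

*(i) Let the inflows be constant, and put $\alpha^*=\max_{\mathcal U\not\ni d}(\lambda(\mathcal U)-C(\mathcal U))\ge0$. Every flow has $N(t)\ge\alpha^*t$, and every IDE has*
$$N(t)\le\alpha^*t+3(1+\chi)^m\beta .$$
*In particular, the queues are bounded whenever the load is at most $1$.*

*(ii) Let the inflows be arbitrary. If some flow has backlog at most $N^*$ at all times, then every IDE has backlog at most $3(1+\chi)^m(N^*+\beta)$ at all times.*

*Proof.* Traffic that enters in $\mathcal U$ can reach $d$ only after being served by a link leaving $\mathcal U$. Hence every flow satisfies
$$N(t)\ge\int_s^t\big(\lambda(\mathcal U,\xi)-C(\mathcal U)\big)\,d\xi .$$
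For (i), this gives the lower bound, and Theorem 1 applies with $\alpha=\alpha^*$ and $\sigma=0$. Load at most $1$ implies $\alpha^*=0$. For (ii), take $\alpha=0$, so that $\sigma\le N^*$. ∎

**Remark 1.** By (i), the amount that an IDE has delivered is always within a constant of the best possible, even in overload. Throughput optimality is known for monotone distributed routing policies [13], in which each node reacts to nearby densities. An IDE is not such a policy, since its choices depend on sums of latencies along whole routes.

Our second result shows that the restriction to one destination is necessary.

**Theorem 2.**

*(i) The ring with $\lambda=9/10$ and $\varepsilon=1/2$ has two destinations and load at most $9/10$. It has a unique IDE, and this IDE satisfies $\limsup_{t\to\infty}N(t)/t\ge11/145$.*

*(ii) For every $\rho\in(0,1/2]$ there is a network with $39$ nodes, three destinations and constant inflows of load at most $\rho$ that has a unique IDE. At every time, at most a fraction $\rho/2$ of the traffic that has entered has been delivered.*

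**Remark 2.** The instability is caused by route choice. FIFO fluid networks with fixed routes, constant inflows and class-independent service rates are stable below capacity [14]. The known instability of FIFO at low load [15] relies on an adversary who varies the injections over time.

## IV. Proof of Theorem 1

We regard links with long queues as slow and measure the mass that they hold. A maximum over all possible choices of the fast subnetwork will produce the required gap between long and short queues.

Call a link set $\mathcal L$ *rooted* if $d$ can be reached within $\mathcal L$ from the head of every link of $\mathcal L$. Let $\mathcal U(\mathcal L)$ be the set of nodes from which $d$ cannot be reached within $\mathcal L$, and let
$$\partial\mathcal L=\{i\notin\mathcal L:\ \kappa_i\notin\mathcal U(\mathcal L)\}.$$
The sets $\emptyset$ and $\mathcal E$ are rooted. For rooted $\mathcal L$, the definitions give three facts.

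- (F1) $\mathcal L\cup\{i\}$ is rooted for every $i\in\partial\mathcal L$.
- (F2) No link of $\mathcal L$ has an endpoint in $\mathcal U(\mathcal L)$. Hence every link leaving $\mathcal U(\mathcal L)$ is in $\partial\mathcal L$.
- (F3) A path to $d$ that is not contained in $\mathcal L$ contains a link of $\partial\mathcal L$, namely its last link outside $\mathcal L$.

For $\mathcal U\subseteq\mathcal V\setminus\{d\}$, define
$$W_{\mathcal U}(t)=\max_{0\le s\le t}\int_s^t\big(\lambda(\mathcal U,\xi)-C(\mathcal U)-\alpha\big)\,d\xi .$$
This function is locally absolutely continuous and satisfies
$$0\le W_{\mathcal U}\le\sigma,\qquad \dot W_{\mathcal U}(t)\ge\lambda(\mathcal U,t)-C(\mathcal U)-\alpha .\tag{3}$$
Put $\Delta=\sigma+\beta$ and $K_k=3\Delta\big((1+\chi)^k-1\big)$. Then
$$K_0=0,\qquad K_{k+1}-K_k=\chi(K_k+3\Delta).\tag{4}$$
Fix an IDE. For rooted $\mathcal L$, set
$$\Psi_{\mathcal L}=\sum_{i\notin\mathcal L}q_i+\Big(\sum_{i:\,\kappa_i\in\mathcal U(\mathcal L)}z_i-W_{\mathcal U(\mathcal L)}\Big)+K_{|\mathcal L|}.\tag{5}$$
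The term in parentheses lies in $[-\sigma,\beta]$, an interval of length $\Delta$. Our Lyapunov function is $\Psi=\max_{\mathcal L}\Psi_{\mathcal L}$, the maximum being over rooted sets.

The first lemma shows that a maximizing set separates the two scales.

**Lemma 1.** *Suppose that $\Psi_{\mathcal L}(t)=\Psi(t)$. Then, at time $t$, every link of $\partial\mathcal L$ has a positive queue, and no link outside $\mathcal L$ with tail outside $\mathcal U(\mathcal L)$ is active.*

*Proof.* Let $k=|\mathcal L|$. Comparing $\mathcal L$ with $\emptyset$ gives
$$\sum_{i\in\mathcal L}q_i\le K_k+\Delta .\tag{6}$$
For $j\in\partial\mathcal L$, comparing $\mathcal L$ with $\mathcal L\cup\{j\}$ gives
$$q_j\ge K_{k+1}-K_k-\Delta .\tag{7}$$
By (4) and $\chi\ge1$, it follows that $q_j\ge\chi(K_k+2\Delta)>0$. This is the first claim, and it implies
$$l_j>(K_k+2\Delta)/C_{\min},\qquad j\in\partial\mathcal L .$$
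A node $v\notin\mathcal U(\mathcal L)$ has a path to $d$ within $\mathcal L$. By (6), its latency is at most
$$(\beta+K_k+\Delta)/C_{\min}\le(K_k+2\Delta)/C_{\min}.$$
So no shortest path from $v$ contains a link of $\partial\mathcal L$. By (F3), all shortest paths from $v$ lie in $\mathcal L$. ∎

**Lemma 2.** *For every rooted $\mathcal L$, one has $\dot\Psi_{\mathcal L}(t)\le\alpha$ at almost every $t$ with $\Psi_{\mathcal L}(t)=\Psi(t)$.*

*Proof.* Write $\mathcal U=\mathcal U(\mathcal L)$. By Lemma 1, (F2) and conservation at the nodes of $\mathcal U$,
$$\sum_{i\notin\mathcal L}f_i(t)=\sum_{i:\,\theta_i\in\mathcal U}f_i(t)=\lambda(\mathcal U,t)+\sum_{i:\,\kappa_i\in\mathcal U}y_i(t-\tau_i).$$
The links outside $\mathcal L$ are those with head in $\mathcal U$ together with those of $\partial\mathcal L$. The latter serve at capacity, by Lemma 1. Since $\dot z_i(t)=y_i(t)-y_i(t-\tau_i)$, differentiating (5) gives
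$$\dot\Psi_{\mathcal L}(t)=\lambda(\mathcal U,t)-\sum_{i\in\partial\mathcal L}C_i-\dot W_{\mathcal U}(t).$$
By (F2), the sum is at least $C(\mathcal U)$. The claim follows from (3). ∎

### A. Proof of Theorem 1

The function $\Psi$ is a maximum of finitely many locally absolutely continuous functions. It is therefore locally absolutely continuous, and almost everywhere its derivative equals that of any maximizer. Lemma 2 gives
$$\Psi(t)\le\Psi(0)+\alpha t=K_m+\alpha t .$$
Taking $\mathcal L=\emptyset$ in (5), we conclude that
$$N(t)\le\sum_iq_i(t)+\beta\le\Psi_\emptyset(t)+\Delta\le\alpha t+K_m+\Delta\le\alpha t+3(1+\chi)^m\Delta .\qquad∎$$

## V. Proof of Theorem 2

We first determine the IDE of the ring. The traffic bound for $d$ travels in a single pulse. It enters a main link because the exit at its end looks short, and that exit stays short for a while because the traffic ahead is bound for $d'$. The front of the pulse then fills the exit, and the rest can be sent around again.

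Access and return links never have queues, since their inflow is at most $1$. Suppose that both main links have the same queue $p(t)$, and put $D=2+p$. Let $r_j(t)$ be the latency of the exit from $v_j$ to $d$. Indices of $r$, $u$, $v$, main links and exits are read modulo $2$. Then $\ell^d_{v_j}=\min\{r_j,\,D+r_{j+1}\}$, which gives the following rules for traffic bound for $d$.

- (R1) At $v_j$, the exit is active if and only if $r_j-r_{j+1}\le D$. The return link is active if and only if $r_j-r_{j+1}\ge D$.
- (R2) At $o$, the link to $u_j$ is active if and only if $r_j\le r_{j+1}$. Moreover, $\ell_o^d=D+\min\{r_0,r_1\}$.

**Construction.** We define a rate $b(t)\in[0,1]$, which will be the inflow of $d$-traffic into the return links. Let $p$ and $a$ be the queue and the outflow rate of a link with unit capacity and unit free-flow time, fed at rate $\lambda+b(t-1)$ from time $1$. Put $T(t)=t+D(t+1)$. This is the time at which traffic leaving an origin or a node $v_j$ at time $t$ completes the next main link. By (1),
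$$\lambda\le a(t)\le1\quad(t\ge2),\qquad \lambda-1\le\dot p\le\lambda,\qquad \dot T\ge\lambda .\tag{8}$$
The values of $p$ and $a$ up to time $t+1$ depend only on the values of $b$ up to time $t$.

Set $s_0=0$ and $t_0=T(0)=2$. On $[0,2]$, let $b=0$ and $r_j=1+j$.

Round $n$ starts at time $t_n$. Write $\delta_n=r_n-r_{n+1}$, and suppose that $\delta_n(t_n)<0$, as is true for $n=0$. During the round, exit $n+1$ receives nothing, so $r_{n+1}$ decreases at unit rate until its queue is empty. Exit $n$ receives $a-b$, with
$$\varepsilon\dot r_n=a-b-\varepsilon,\qquad
\begin{cases}b=0&\text{if }\delta_n<D,\\ 0\le b\le a&\text{if }\delta_n=D,\\ b=a&\text{if }\delta_n>D.\end{cases}\tag{9}$$
On each successive time interval of length $1$, the functions $a$, $D$ and $r_{n+1}$ are already known. So (9) is a bounded scalar differential inclusion. Its right-hand side is measurable in time, upper semicontinuous in $r_n$, and has nonempty compact convex values. Such an inclusion has a solution [16, §7].

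Whenever $\delta_n<2$, we have $b=0$ and hence
$$\dot\delta_n\ge\dot r_n\ge\lambda/\varepsilon-1>0 .$$
An empty exit $n$ would have $\delta_n\le1$. Its queue is therefore positive after $t_n$, and (9) agrees with (1). The same inequality shows that $\delta_n$ vanishes at a unique time $s_{n+1}>t_n$ and is positive afterwards.

End the round at $t_{n+1}=T(s_{n+1})$. Then $\delta_{n+1}(t_{n+1})=-\delta_n(t_{n+1})<0$, so the next round can start. We obtain
$$s_0<t_0<s_1<t_1<\cdots,\qquad t_{n+1}\ge t_n+2 .$$

**Lemma 3.** *The ring has an IDE in which both main links have queue $p$ and the exits to $d$ have latencies $r_0,r_1$. Every IDE of the ring on an interval $[0,t^*)$ coincides with it there.*

*Proof.* By construction, $r_n<r_{n+1}$ on $(s_n,s_{n+1})$. During this interval, let $o$ send all its traffic to $u_n$. During round $n$, send the rate $b$ from $v_n$ to $u_{n+1}$ and the rate $a-b$ into exit $n$. Route the traffic bound for $d'$ symmetrically.

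We check that this is a flow. The rate $b$ vanishes on $(t_n,s_{n+1})$. Hence all $d$-traffic that heads for a main link during $(s_n,s_{n+1})$ heads for link $n$, at total rate $\lambda+b$. The $d'$-traffic heads for the other link at the same rate. So each main link has inflow $\lambda+b(t-1)$, queue $p$ and outflow $a$. By FIFO, during $(t_n,t_{n+1})=(T(s_n),T(s_{n+1}))$, the $d$-traffic arrives at $v_n$ at rate $a$ and does not arrive at $v_{n+1}$. Thus conservation holds.

By (9), (R1) and (R2), only active links are used. Uniqueness is proved in the Appendix. ∎

The next lemma contains the two estimates used in both parts of the theorem. Put
$$H_n=t_{n+1}-t_n\ge2,\qquad g_n=-\delta_n(t_n)>0 .$$

**Lemma 4.** *For every $n\ge0$:*

*(a) $H_n\ge D(t_n+1)+\lambda\varepsilon g_n$.*

*(b) For each $t\in[t_n,t_{n+1}]$ there is $\xi\in[t_n,t]$ such that $\delta_n(t)\le D(\xi)$ and $b=a$ on $(\xi,t)$.*

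*Proof.* (a) We have $\dot r_n\le1/\varepsilon-1$ and $\dot r_{n+1}\ge-1$. So $\dot\delta_n\le1/\varepsilon$, and $s_{n+1}-t_n\ge\varepsilon g_n$. By (8),
$$t_{n+1}=T(s_{n+1})\ge T(t_n)+\lambda\varepsilon g_n=t_n+D(t_n+1)+\lambda\varepsilon g_n .$$

(b) Let $\xi$ be the last time in $[t_n,t]$ with $\delta_n\le D$. On $(\xi,t)$ we have $b=a$ and $\dot r_n=-1\le\dot r_{n+1}$. Hence $\delta_n(t)\le\delta_n(\xi)\le D(\xi)$. ∎

For part (ii) we also need to show that, when the exits are narrow, the origin underestimates the congestion ahead.

**Lemma 5.** *Let $\lambda\le1/8$ and $\varepsilon=\lambda^2$. In the IDE of the ring,*
$$\ell_o^d(t)<5/\lambda^2+4p(t),\qquad t\ge0 .$$

*Proof.* For $t\le2$ we have $\ell_o^d(t)=3$, so let $t\ge2$.

We first bound the exit latencies. Put $M_n=r_{n+1}(t_n)$. By Lemma 4(b), for some $\xi\in[t_n,t_{n+1}]$,
$$M_{n+1}=r_{n+1}(t_{n+1})+\delta_n(t_{n+1})\le\max\{2,\,M_n-H_n\}+D(\xi).$$
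By (8), $D(\xi)\le2+\lambda t_{n+1}$. By (8) and Lemma 4(a), we also have
$$D(\xi)\le D(t_n+1)+1+\lambda H_n\le(1+\lambda)H_n+1 .$$
Therefore
$$M_{n+1}\le\max\{4+\lambda t_{n+1},\ M_n+\lambda H_n+1\}.$$
Since $M_0=2$, induction gives $M_n\le4+\lambda t_n+n$. For $t$ in round $n$, it follows that
$$r_{n+1}(t)\le4+\lambda t+n,\qquad r_n(t)\le r_{n+1}(t)+2+\lambda t,\tag{10}$$
where the second inequality uses Lemma 4(b) again. As $n\le t/2$, we get $r_0+r_1\le10+2t$.

Next we bound $p$ from below. The traffic that has entered the two exits is either queued or already served, so
$$\int_0^t(a-b)\le\varepsilon(r_0+r_1)+2\varepsilon t\le\varepsilon(10+4t).$$
A main link has received at least $\int_0^t(\lambda+b)-2$, has released $\int_0^ta$, and holds at most $1$ in transit. Hence
$$p(t)\ge\lambda t-3-\varepsilon(10+4t)\ge\lambda t/2-4 .\tag{11}$$

Finally we count the rounds. At most $4/\lambda^2$ of them start before time $8/\lambda^2$. By Lemma 4(a) and (11), each later round has length at least $4/\lambda-2\ge2/\lambda$. So $n\le4/\lambda^2+\lambda t/2$ for $t$ in round $n$. Combining this with (R2), (10) and (11) yields
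$$\ell_o^d\le6+\frac4{\lambda^2}+p+\frac32\lambda t\le18+\frac4{\lambda^2}+4p .$$
The claim follows because $1/\lambda^2\ge64$. ∎

### A. Proof of Theorem 2(i)

Let $\lambda=9/10$ and $\varepsilon=1/2$. The load was bounded in Example 1, and uniqueness is Lemma 3. We show that the exits are idle for too long.

Apply Lemma 4(b) at $t=t_{n+1}$, so that $g_{n+1}\le D(\xi)$. On $(\xi+1,t_{n+1}+1)$, the inflow of a main link is at least $2\lambda>1$, so $D$ does not decrease there. On $(\xi,\xi+1)$ it decreases by at most $1/10$. Thus
$$g_n\le D(t_n+1)+\tfrac1{10}$$
for $n\ge1$. This also holds for $n=0$, because $g_0=1$. Lemma 4(a) and $H_n\ge2$ now give
$$\tfrac{29}{20}\,g_n\le H_n+\tfrac1{10}\le\tfrac{21}{20}H_n .$$

In round $n$, exit $n$ serves the amount $\varepsilon H_n$. Exit $n+1$ only drains, and it serves
$$\varepsilon\big(r_{n+1}(t_n)-r_{n+1}(t_{n+1})\big)=\varepsilon\big(g_n+r_n(t_n)-r_{n+1}(t_{n+1})\big).$$
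The last two terms telescope over the rounds, and $r_0(t_0)=1\le r_k(t_k)$. So the amount delivered to $d$ by time $t_k$ is at most
$$\frac12\sum_{n<k}(H_n+g_n)\le\frac{25}{29}\,t_k .$$
The same holds for $d'$. Consequently
$$N(t_k)\ge2\Big(\frac9{10}-\frac{25}{29}\Big)t_k=\frac{11}{145}\,t_k .\qquad∎$$

### B. Proof of Theorem 2(ii)

Let $\lambda=\rho/4\le1/8$ and $\varepsilon=\lambda^2$. Take three destinations $d_0,d_1,d_2$. For each $h\in\{0,1,2\}$, take two copies $R_h,R'_h$ of the ring. Their destinations are the two other than $d_h$, in the same order in both copies. Each ring has its own origins and its own four inner nodes, so there are $39$ nodes.

For each $h$, add the following links of unit capacity:

- a *bypass* from each of the four origins bound for $d_h$ to node $u_0$ of $R_h$, with free-flow time $5/\lambda^2$;
- a *bridge* from node $v_1$ of $R_h$ to node $u_0$ of $R'_h$, with free-flow time $2$;
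- a link from node $v_1$ of $R'_h$ to $d_h$, with free-flow time $1$.

The only path from a bypass to $d_h$ crosses both main links of $R_h$ and both main links of $R'_h$. Sending all traffic along these paths puts at most $4\lambda$ on each link of unit capacity and nothing on the exits. The load is therefore at most $\rho$.

Suppose that at some time all six rings have the queues given by Lemma 3. Then two things hold.

1. No bypass is active for the traffic of its origin. A path using it has latency at least $5/\lambda^2+4p$, which exceeds the origin's distance within its own ring by Lemma 5.
2. The bridge out of $R_h$ is not active for either destination of $R_h$. Each path from node $u_0$ of $R'_h$ to such a destination has a copy of equal latency in $R_h$, and the return link to that copy is shorter than the bridge.

It follows that the six ring equilibria together form an IDE of the whole network.

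Conversely, take any IDE, and suppose that statement 1 or 2 fails at some time. By continuity of the distances there is a first such time $t^*$. On $[0,t^*)$ no bypass or bridge carries traffic, and each ring evolves as an isolated ring. By Lemma 3 and continuity, all rings have the stated queues at time $t^*$. So both statements hold at $t^*$, a contradiction. Lemma 3 now shows that the IDE is unique.

In this IDE, traffic is delivered only through the $24$ exits, whose total capacity is $24\lambda^2$. The total inflow is $12\lambda$. The delivered fraction is thus at most $2\lambda=\rho/2$. ∎

## VI. Possible extensions of the results

The proof of Theorem 1 uses very little about how drivers evaluate a link. Let $\underline c,\overline c:\mathbb R_+\to\mathbb R_+$ be nondecreasing, with $\underline c(x)\to\infty$ as $x\to\infty$.

**Proposition 1.** *In the setting of Theorem 1, consider a flow with the following property. For almost every $t$, each link with positive inflow is the first link of a shortest path to $d$ for some link costs satisfying*
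$$\underline c(q_j(t))\le c_j\le\overline c(q_j(t)),\qquad j\in\mathcal E .$$
*The costs may depend on the time and on the link chosen. Then $N(t)\le\alpha t+K$, where $K$ depends only on the network, $\sigma$, $\underline c$ and $\overline c$.*

*Proof.* Replace (4) by any sequence with $K_0=0$, $K_{k+1}>K_k+\Delta$ and
$$\underline c(K_{k+1}-K_k-\Delta)>m\,\overline c(K_k+\Delta).$$
By (6) and (7), each link of $\partial\mathcal L$ has a positive queue and costs more than any path within $\mathcal L$. So links outside $\mathcal L$ with tail outside $\mathcal U(\mathcal L)$ receive no inflow. The rest of the proof is unchanged, and $K=K_m+\Delta$. ∎

Proposition 1 covers nonnegative tolls that are nondecreasing functions of the local queue. These are the analogue, for point queues, of the decentralized monotone tolls of [10]. It also covers bounded perception errors and drivers who weigh delay differently within fixed positive bounds.

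Finally, it covers information that is out of date by at most $h$ time units. Over such a period, a queue falls by at most $hC_{\max}$ and, by (2), rises by at most $\sigma+h(\alpha+\sum_iC_i)$.

## VII. Conclusion

Reactive routing never loses capacity in a network with one destination, even at critical load. With two destinations it can lose capacity, and with three it can lose almost all of it.

Two quantitative questions remain. The constant in Theorem 1 is exponential in the number of links, and we do not know whether this is necessary. We also do not know whether two destinations suffice for instability at arbitrarily low load. It would further be useful to find link-local tolls that restore throughput optimality when there are several destinations.

## Appendix: Uniqueness in Lemma 3

Take an IDE of the ring on $[0,t^*)$, and mark its quantities with a tilde. Let $t'$ be the largest time up to which it agrees with the constructed IDE, and suppose that $t'<t^*$. Choose $t''\in(t',t^*)$ with $t''\le t'+1$ such that $(t',t'')$ lies in $[0,2]$ or in a single round $n$.

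All free-flow times are at least $1$. So on $(t',t'')$ the two flows have the same arrival rates at every node, for each destination. The nodes $u_j$ have one outgoing link each, so both main queues equal $p$ there. Hence (R1) and (R2) apply to both flows.

Before time $2$, no traffic reaches an exit. In round $n$, no $d$-traffic reaches $v_{n+1}$, so $\tilde r_{n+1}=r_{n+1}$. By (R1), in each flow exit $n$ receives the whole rate $a$ when its latency is below $D+r_{n+1}$, and nothing when it is above. Thus, whenever $\tilde r_n\ne r_n$, the longer of the two queues receives no more traffic than the shorter one. It also serves at full capacity. So $|\tilde r_n-r_n|$ is nonincreasing, and it stays zero.

The queue of exit $n$ is positive, so its evolution determines its inflow, and therefore also the inflow of the return link. Finally, $r_0\ne r_1$ except at the times $s_k$, so (R2) forces the same choice at $o$. The same argument applies to $d'$. The two flows therefore agree up to $t''$, which contradicts the choice of $t'$. ∎
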